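\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\len}{len}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{On Wicks forms and stencil-finiteness\\ in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the words whose values in a free group are described by finitely many cancellation-free forms. Up to retractions and automorphisms, they are the powers of a generator, the powers of surface words, and the positive words in two conjugate elements. This is a converse to theorems of Wicks, Edmunds and Culler. The corresponding property of subgroups is Kolodner's stencil-finiteness. We show that it is decidable, and that a non-cyclic subgroup has it exactly when it is of finite index in a retract. The proof rests on an averaging argument over Whitehead moves.
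\end{abstract}

\section{Introduction}

This paper determines which equations in free groups can be solved by a finite list of Wicks forms. Fix a countably infinite set $X$ and a free group $F$ of finite rank. The \emph{values} of a word $w\in F$ are its images under homomorphisms $F\to F_X$. A \emph{cancellation-free image} of a reduced word is a word obtained from it by substituting non-empty words for its letters, in such a way that the result is reduced as written. We say that a set $V\subseteq F_X$ has \emph{finitely many Wicks forms} if there is a finite $V_0\subseteq V$ such that every member of $V$ is a cancellation-free image of a member of $V_0$. A word has finitely many Wicks forms if its set of values does.

Wicks \cite{Wic62} proved that the commutator has this property. Edmunds \cite{Edm79} extended this to all quadratic words, and Culler \cite{Cul81} gave a proof using surfaces. With such a list one solves the equation $w(y_1,\dots,y_n)=u$ by inspecting the factorizations of $u$; see \cite{CE94}. Some non-quadratic words have the property as well. Kolodner \cite{Kol19} found it for $b^2aba^{-1}$, the word in his counterexample to a conjecture of Miasnikov, Ventura and Weil \cite{MVW07}, and he refers to Meskin \cite{Mes72} and Newman for earlier work on the words $b^lab^ma^{-1}$. He extended the property to subgroups under the name \emph{stencil-finiteness} (see \S\ref{sec:prelim}), and asked the following.

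\begin{question}[{\cite[\S6]{Kol19}}]
Which other words are stencil-finite? Which subgroups of rank at least two?
\end{question}

\begin{question}[{\cite[\S6]{Kol19}}]
Can stencil-finiteness be recognized by an algorithm?
\end{question}

We give a complete classification.

\begin{thm}\label{thm:main}
Let $H\leq F$ be a non-trivial finitely generated subgroup, and let $R$ be a retract of $F$ of least rank containing $H$. Then $H$ is stencil-finite if and only if one of the following holds.
\begin{enumerate}
\item[(I)] $H$ has finite index in $R$.
\item[(II)] For some basis $x_1,\dots,x_n$ of $R$, the subgroup $H$ is generated by a power of one of the surface words $[x_1,x_2]\cdots[x_{n-1},x_n]$ and $x_1^2\cdots x_n^2$.
\item[(III)] $R$ has a basis $a,b$ such that $H$ is generated by a positive word in $b$ and $aba^{-1}$.
\end{enumerate}
A word $w$ has finitely many Wicks forms if and only if $\langle w\rangle$ is stencil-finite.
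\end{thm}

A word is of type (I) when it is a power of a word whose exponent sums have greatest common divisor one. The words of type (III) are essentially the positive height-one words of Kim and Wilton \cite{KW12}. So among the words which lie in no retract of rank at most two, only the powers of surface words have finitely many Wicks forms. The theorem also answers the second question, and it shows that systems of equations give no further examples.

\begin{cor}\label{cor:decide}
There is an algorithm which decides whether a finitely generated subgroup of a free group is stencil-finite.
\end{cor}

\begin{cor}\label{cor:systems}
Let $V\subseteq F_X$ be closed under endomorphisms, for example the set of $u$ for which a given coefficient-free system of equations in $u,y_1,\dots,y_n$ is solvable. Suppose $V$ has a non-trivial element. Then $V$ has finitely many Wicks forms if and only if it is a finite union of sets of values of words of types (I)--(III).
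\end{cor}

We differ from \cite{Kol19} on two points. First, we allow all homomorphisms $F\to F_X$, as in Wicks' theorem, while \cite{Kol19} omits those which kill a member of a fixed basis. Theorem \ref{thm:main} holds under both conventions when $R$ is cyclic or a free factor, and so for all subgroups of $F_2$ (Remark \ref{rem:nondeg}). In the remaining cases we treat only the basis-free notion. Second, two statements in \cite[\S6]{Kol19} have to be amended, under either convention: the word $x^3y^2$ is stencil-finite, and the word $b^2ab^{-2}a^{-1}$ is not (Example \ref{ex:BS}).

The main work is to show that the list is complete. In \S\ref{sec:models} we consider the \emph{irreducible models} of $H$. These are the graphs representing $H\leq F$ in which no Whitehead graph has a cut vertex. When $H$ lies in no proper retract, a large irreducible model cannot come from a small form. This reduces the problem to the following theorem, which is of interest in itself.

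\begin{thm}\label{thm:bounded}
Let $F$ have rank at least two, and let $H$ be a finitely generated subgroup which lies in no proper free factor. If $H$ has only finitely many irreducible models up to isomorphism, then (I), (II) or (III) holds with $R=F$.
\end{thm}

It is proved in \S\ref{sec:bounded}. We attach to each edge of a cubic model a number, in such a way that the numbers of one model sum to zero, while their average over the available Whitehead moves at an edge is non-negative. If there are finitely many models then all these averages vanish, and this forces a covering or a surface. Loops admit no Whitehead move and need a separate analysis, which produces type (III). The classification is completed in \S\ref{sec:classification}, and \S\ref{sec:consequences} contains its consequences.

\section{Preliminaries}\label{sec:prelim}

We follow the language of \cite{Sta83,KM02,Kol19}.

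\begin{defn}[Graphs]
Graphs have oriented edges and an involution $e\mapsto\overline e$. When edges are counted, $e$ and $\overline e$ count as one. A \emph{direction} at a vertex is an oriented edge starting there. A morphism of graphs is an \emph{immersion} if it is injective on the directions at every vertex. An $X$-labeled graph is \emph{folded} if the directions at every vertex have distinct labels. For a finitely generated $K\leq F_X$ we write $\Gamma(K)$ for its pointed core graph. If $K\neq1$, then $\Gamma^\circ(K)$ is obtained from $\Gamma(K)$ by forgetting the base point and trimming vertices of degree one as long as possible. It depends only on the conjugacy class of $K$.
\end{defn}

\begin{defn}[Stencils]
Let $\psi$ be an endomorphism of $F_X$ which kills no letter. For a labeled graph $\Delta$, let $\FF_\psi(\Delta)$ be obtained by replacing each edge labeled $x$ by a path labeled $\psi(x)$. For folded graphs, both pointed or both unpointed, we write $\Gamma\leq\Delta$ if $\Gamma\cong\FF_\psi(\Delta)$ for some such $\psi$. This relation is transitive, and if $\Delta=\Gamma(K)$ then $\Gamma=\Gamma(\psi(K))$.
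\end{defn}

\begin{defn}[Stencil-finiteness]
A finitely generated $H\leq F$ is \emph{stencil-finite} if there are homomorphisms $\varphi_1,\dots,\varphi_k\colon F\to F_X$ such that every $\varphi\colon F\to F_X$ satisfies $\Gamma(\varphi(H))\leq\Gamma(\varphi_i(H))$ for some $i$.
\end{defn}

Up to renaming letters, only finitely many graphs lie above a given one. Hence this is the same as asking that the graphs $\Gamma(\varphi(H))$ have finitely many maximal elements up to equivalence, which is the formulation in \cite{Kol19}.

\begin{rem}\label{rem:retract}
If $H\leq R$ and $R$ is a retract of $F$, then every homomorphism $R\to F_X$ extends to $F$. So $H$ is stencil-finite in $F$ iff it is stencil-finite in $R$. A proper retract has smaller rank, so if $R$ has least rank then $H$ lies in no proper retract of $R$.
\end{rem}

An extension $H\leq K$ of free groups is \emph{algebraic} if $H$ lies in no proper free factor of $K$.

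\begin{fact}[\cite{Tak51,KM02,MVW07}]\label{fact:alg}
Let $H$ be a finitely generated subgroup of a free group $L$.
\begin{enumerate}
\item $H$ has finitely many algebraic extensions in $L$. They are finitely generated and can be computed.
\item There is a smallest free factor of $L$ containing $H$. It is algebraic over $H$, and it contains every algebraic extension of $H$ in $L$.
\item If $L=F_X$ and $H\leq K\leq L$ with $K$ algebraic over $H$, then $\Gamma(H)\to\Gamma(K)$ is onto.
\end{enumerate}
\end{fact}

The next lemma is a form of Turner's retract theorem \cite{Tur96}. We include a proof, since the endomorphism need not fix $H$ pointwise.

\begin{lem}\label{lem:turner}
If the finitely generated subgroup $H$ lies in no proper retract of $F$, then every endomorphism $\theta$ of $F$ with $\theta(H)=H$ is an automorphism.
\end{lem}

\begin{proof}
Choose $k\geq1$ such that $L=\theta^k(F)$ and $\theta(L)$ have the same rank. Free groups of finite rank are Hopfian, so $\theta$ is injective on $L$. Let $A$ be the smallest free factor of $L$ containing $H$. Each $\theta^j(A)$ is algebraic over $H$, so by Fact \ref{fact:alg} these subgroups form a descending chain which stabilizes. By injectivity $\theta(A)=A$. If $\pi\colon L\to A$ is a retraction, then $(\theta^k|_A)^{-1}\circ\pi\circ\theta^k$ is a retraction of $F$ onto $A$. Hence $A=F$.
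\end{proof}

\section{Irreducible models}\label{sec:models}

In \S\ref{sec:models} and \S\ref{sec:bounded} the group $F$ has rank $n\geq2$, and $H$ is a finitely generated subgroup which lies in no proper free factor.

\begin{defn}[Model]
A \emph{model} of $H$ is an immersion $f\colon\Delta\to G$ of finite connected graphs such that
\begin{enumerate}
\item all degrees in $\Delta$ are at least two, and all degrees in $G$ are at least three;
\item some isomorphism $F\to\pi_1(G)$ takes $H$ to a conjugate of $f_*\pi_1(\Delta)$.
\end{enumerate}
The isomorphism is not part of the data. The model is \emph{cubic} if all degrees in $G$ are three. The \emph{multiplicity} $\mu(e)$ of an edge of $G$ is the number of edges of $\Delta$ over it.
\end{defn}

The graph $G$ has at most $3n-3$ edges, with equality iff it is cubic. The map $f$ is onto, since a proper connected subgraph of $G$ carries a proper free factor. The covering of $G$ which corresponds to $H$ consists of $\Delta$ and of trees hanging from it.

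\begin{defn}[Whitehead graph]
Let $v$ be a vertex of $G$. The \emph{star} of a vertex $p$ of $\Delta$ over $v$ is the set of images of the directions at $p$. We count the stars at $v$ with repetitions, one for each $p$. The \emph{Whitehead graph} $\Wh(v)$ has the directions at $v$ as its vertices, and two of them are adjacent if they lie in a common star. The model is \emph{irreducible} if every $\Wh(v)$ is connected and has no cut vertex. We say that $H$ is \emph{bounded} if the multiplicities in its irreducible models are bounded.
\end{defn}

Thus $H$ is bounded iff it has finitely many irreducible models up to isomorphism. A cubic model is irreducible iff all its Whitehead graphs are triangles. For cyclic $H$, irreducible models are essentially Wilton's locally irreducible graph pairs \cite{Wil18}.

\begin{defn}[Blow-up and collapse]
Let $A|B$ be a partition of the directions at $v$ into two non-empty sets. To \emph{blow up} $A|B$, replace $v$ by a new edge $e$ whose endpoints $v_A$ and $v_B$ receive $A$ and $B$, and do the same to each vertex of $\Delta$ whose star meets both $A$ and $B$. So $\mu(e)$ is the number of stars which meet both sets. If $|A|,|B|\geq2$ the result is a model. The inverse operation is to \emph{collapse} an edge $e$ which is not a loop, together with the edges over it. The partition $A|B$ is a \emph{bond} if $A$ and $B$ both span connected subgraphs of $\Wh(v)$.
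\end{defn}

\begin{lem}\label{lem:bond}
Let $M'$ be the blow-up of a model $M$ along $A|B$, where $|A|,|B|\geq2$. Then $M'$ is irreducible iff $M$ is irreducible and $A|B$ is a bond.
\end{lem}

\begin{proof}
A graph with at least three vertices is connected without cut vertices iff it is connected after the deletion of any one vertex. The graph $\Wh(v_A)$ is obtained from $\Wh(v)$ by identifying $B$ to a single vertex. Deleting this vertex leaves the subgraph spanned by $A$, and deleting $x\in A$ leaves $(\Wh(v)-x)/B$. When $B$ is connected, the latter is connected iff $\Wh(v)-x$ is. The same holds at $v_B$, and the other Whitehead graphs do not change.
\end{proof}

\begin{cor}\label{cor:flip}
Collapse an edge which is not a loop in a cubic irreducible model. Then at least two of the three partitions into pairs at the new vertex are bonds.
\end{cor}

\begin{proof}
A connected graph on four vertices without a cut vertex contains a $4$-cycle.
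\end{proof}

The first half of the next proof is Whitehead's cut vertex argument \cite{Whi36,Sta99}.

\begin{lem}\label{lem:exist}
$H$ has a cubic irreducible model.
\end{lem}

\begin{proof}
Among the models in which $G$ has a single vertex $v$, choose one in which $\Delta$ has fewest edges. If $\Wh(v)$ were disconnected, a blow-up would have an edge of multiplicity zero, and $H$ would lie in a proper free factor. Suppose $x$ is a cut vertex, and let $C$ be a component of $\Wh(v)-x$ not containing $\overline x$. Blow up the partition with $A=C\cup\{x\}$. A star which meets both sides contains $x$ and misses $C$, while some star contains $x$ and meets $C$. So the new edge has multiplicity less than $\mu(x)$, and collapsing $x$ contradicts our choice. Hence the model is irreducible.

By Lemma \ref{lem:bond} it remains to find a bond with both sides of size at least two, at any vertex $v$ of degree at least four in an irreducible model. Fix a direction $x$ at $v$. Choose a neighbor $y$ of $x$ and a component $C$ of $\Wh(v)-\{x,y\}$, with $C$ as large as possible. A second component would contain a neighbor $y'$ of $x$, since $y$ is not a cut vertex. But $C\cup\{y\}$ is connected, since $x$ is not a cut vertex, so $y'$ would be a better choice. Hence $\{x,y\}|C$ is a bond.
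\end{proof}

Given a model, label the edges of $G$ by distinct letters of $X$, pull the labels back to $\Delta$, and choose a base point in $\Delta$. Then $\pi_1(G)$ is a free factor of $F_X$, and $\Delta=\Gamma(\varphi(H))$ for an isomorphism $\varphi\colon F\to\pi_1(G)$. The following proposition connects models with stencils. Its last step is the known fact that a fold creates a cut vertex (see \cite{Wil18}).

\begin{prop}\label{prop:rigid}
Suppose that $H$ lies in no proper retract of $F$, and let $\Delta\to G$ be an irreducible model, labeled as above. If $\Delta\leq\Gamma(\varphi_0(H))$ for some $\varphi_0\colon F\to F_X$, then no multiplicity exceeds the number of edges of $\Gamma(\varphi_0(H))$. In particular, if $H$ is stencil-finite then it is bounded.
\end{prop}

\begin{proof}
Write $\Delta_0=\Gamma(\varphi_0(H))$ and $\Delta=\FF_\psi(\Delta_0)$, so that $\psi\varphi_0(H)=\varphi(H)$. Let $\pi$ be a retraction of $F_X$ onto $\varphi(F)$. By Lemma \ref{lem:turner}, $\varphi^{-1}\pi\psi\varphi_0$ is an automorphism of $F$. In particular $\psi\varphi_0$ is injective, so $\psi\varphi_0(F)$ is algebraic over $\varphi(H)$. It therefore lies in the free factor $\varphi(F)$, on which $\pi$ is the identity. Hence $\psi\varphi_0(F)=\varphi(F)$.

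Since $\varphi_0$ is injective, the graph $G_0=\Gamma(\varphi_0(F))$ has rank $n$, and $\Delta_0\to G_0$ is onto by Fact \ref{fact:alg}. Applying $\FF_\psi$ gives a surjection from $\Delta$ to $G_1=\FF_\psi(G_0)$. The number of edges over an edge of $G_1$ is at most the number of edges of $\Delta_0$, so it is enough to show that $G_1=G$.

Fold $G_1$ completely. The result is an image of $\Delta$, so it is a core graph, and it represents $\varphi(F)$. Hence it is $G$. Suppose at least one fold occurs. The last one identifies edges $e_1,e_2$ with a common initial vertex to an edge $e$ of $G$. As $G_1$ and $G$ have the same rank, the terminal vertices $v_1,v_2$ of $e_1,e_2$ are distinct. Let $v$ be their image. Every direction at $v$ other than $\overline e$ comes from exactly one of $v_1$ and $v_2$. Both kinds occur, because each $v_i$ has a vertex of $\Delta$ over it, whose star has at least two elements. No star contains directions of both kinds. So $\overline e$ is a cut vertex of $\Wh(v)$, a contradiction.
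\end{proof}

\section{Bounded subgroups}\label{sec:bounded}

In this section we prove Theorem \ref{thm:bounded}, so we assume throughout that $H$ is bounded. The \emph{stem} of a loop in a cubic graph is the other edge at its vertex.

\subsection{Averaging over Whitehead moves}

Let $\MM$ be a set of isomorphism classes of cubic irreducible models. It is finite. Take $M\in\MM$ and collapse an edge which is not a loop to a vertex $v$. Call a partition of the four directions at $v$ into pairs \emph{admissible} if its blow-up lies in $\MM$.

\begin{prop}\label{prop:average}
Suppose that
\begin{enumerate}
\item[(a)] at every such $v$ at least two partitions are admissible;
\item[(b)] $\mu(\ell)\geq\mu(s)$ for every loop $\ell$, with stem $s$, in a member of $\MM$.
\end{enumerate}
Then equality always holds in (b), and no star at any such $v$ has three elements. If some star at $v$ has two elements, then exactly two partitions at $v$ are admissible, and every two-element star at $v$ is a side of one of them.
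\end{prop}

\begin{proof}
For an edge $e$ of a cubic model, let $d_1,d_2$ be the directions other than $e$ at its initial vertex, and let $d_3,d_4$ be the directions other than $\overline e$ at its terminal vertex. Put
\[
\kappa(e)=2\mu(e)-\tfrac12\bigl(\mu(d_1)+\mu(d_2)+\mu(d_3)+\mu(d_4)\bigr).
\]
As $e$ varies, each direction appears twice among the $d_i$, so each edge appears four times. Hence in every cubic model
\begin{equation}\label{eq:sum}
\sum\nolimits_e\kappa(e)=0.
\end{equation}
For a loop, $\kappa(\ell)=\mu(\ell)-\mu(s)\geq0$. If $e$ is not a loop, it is the new edge in the blow-up of a partition $A|B$ at $v$. Then $\kappa(e)$ is a sum over the stars $S$ at $v$, where $S$ contributes $2-|S|/2$ if it meets both $A$ and $B$, and $-|S|/2$ otherwise. Let $k\in\{2,3\}$ be the number of admissible partitions at $v$. The average contribution of $S$ over these partitions is as follows.
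\[
\begin{array}{|l|c|}
\hline
\text{star} & \text{average}\\
\hline\hline
|S|=4 & 0\\
\hline
|S|=3 & 1/2\\
\hline
|S|=2,\text{ a side of no admissible partition} & 1\\
\hline
|S|=2,\text{ a side of an admissible partition} & 1-2/k\\
\hline
\end{array}
\]
So the average of $\kappa$ of the new edge is non-negative, and if it is zero then the stars at $v$ are as claimed.

To sum these inequalities we remove symmetries. A \emph{numbering} of a cubic model is a bijection from the oriented edges of $G$ to $\{\pm1,\dots,\pm(3n-3)\}$ which takes the involution to the change of sign. Sum \eqref{eq:sum} over all numbered members of $\MM$, taken up to isomorphisms which preserve the numbering. Fix $i$, and group the numbered models in which the $i$-th edge is not a loop according to the numbered model obtained by collapsing it. The members of a group correspond bijectively to the ordered admissible partitions $(A,B)$ at $v$, where $A$ is at the initial vertex of the $i$-th edge. So the sum of $\kappa$ of the $i$-th edge over a group is $2k$ times the average computed above. We have written zero as a finite sum of non-negative terms, one for each group and one for each loop. All of them vanish.
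\end{proof}

\subsection{Loops}

Let $M$ be a cubic irreducible model $\Delta\to G$ with a loop $\ell$ and stem $s$. Let $o$ be the other endpoint of $s$, and let $c,d$ be the two remaining directions at $o$. Let $G'$ be obtained from $G$ by deleting $\ell$, $s$ and their common vertex, so that $o$ has degree two in $G'$.

The components of the preimage of $G'$ in $\Delta$ are called \emph{pieces}. A \emph{foot} is a vertex of $\Delta$ over $o$ which is incident to an edge over $s$. A foot \emph{lacks} a direction if that direction is not in its star. Every piece has a foot, no piece is a single vertex, and every leaf of a piece is a foot which lacks exactly one of $c,d$.

\begin{lem}\label{lem:pieces}
\begin{enumerate}
\item In a piece which is not a tree, no foot lacks $c$ or $d$.
\item A piece which is a tree is a path, from a foot which lacks $c$ to a foot which lacks $d$.
\item There is an infinite reduced path $\gamma$ in $G'$ such that $\gamma=q\gamma$ whenever $q$ is the image of such a path.
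\end{enumerate}
\end{lem}

\begin{proof}
If $n=2$ then $G'$ is a single loop, and everything is clear with $\gamma=ddd\cdots$. Let $n\geq3$. We regard $G'$ as a cubic graph, with the stem attached at the midpoint $o$ of an edge. Slide the point of attachment along $d$ to the next vertex $z$, that is, collapse $d$. The directions at $z$ are now the stem, $c$, and two more. By Corollary \ref{cor:flip}, some bond pairs the stem with one of the last two. Blowing it up slides the point of attachment further, to the midpoint of that edge, and gives a cubic irreducible model. Continuing in this way we obtain an infinite reduced path $\gamma$ in $G'$, starting with $d$, such that sliding the stem along $\gamma$ gives irreducible models $M_1,M_2,\dots$.

Sliding does not change the part over $G'$ of the covering which corresponds to $H$. A piece $P$ lies in a component $\widehat P$ of this part, which consists of $P$ and hanging trees. To obtain $M_t$, one moves each foot of $P$ for $t$ steps along the lift of $\gamma$ which starts there. Then one replaces $P$ by the smallest connected subgraph of $\widehat P$ containing the moved feet and all cycles of $P$. Since $H$ is bounded, these subgraphs have bounded size.

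If a foot lacks $d$, its lift of $\gamma$ enters a hanging tree at once and goes to infinity there. This is impossible if $P$ has a cycle. It is also impossible for two feet of the same piece, since they would enter different hanging trees. By symmetry the same holds for $c$. This proves 1. A tree piece has at least two leaves, each lacking $c$ or $d$, so 2 follows as well.

Finally, let $P$ be a path from $p$ to $p'$ as in 2, with image $q$. The lifts of $\gamma$ from $p$ and from $p'$ stay at a bounded distance in the tree $\widehat P$, so they tend to the same end. This end lies in the tree hanging at $p'$ in the direction $d$. Hence the lift from $p$ runs through $P$ and then follows the lift from $p'$. This says that $\gamma=q\gamma$.
\end{proof}

Let $N$ be obtained from $M$ by collapsing $s$ to a vertex $v$, with directions $\ell,\overline\ell,c,d$. The components of the preimage of the closed loop $\ell$ in $N$ are called \emph{coils}. A coil is a circle or a path. It is \emph{proper} if it is not a single vertex. A vertex of a coil is a \emph{$c$-vertex} if its star contains $c$, and a \emph{$d$-vertex} if its star contains $d$. The feet in $M$ correspond to the vertices of proper coils which are $c$-vertices or $d$-vertices.

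\begin{defn}[Twist]
For $k\in\Z$, let $N_k$ be obtained from $N$ as follows. Move the initial vertex of each edge over $d$ by $k$ steps along its coil, against the direction of $\ell$. In doing so, extend or trim each coil which is a path, so that it is spanned by its $c$-vertices and $d$-vertices. This is the effect of the homotopy equivalence $d\mapsto\ell^kd$, so $N_k$ is a model of $H$. Its Whitehead graphs away from $v$ are those of $N$.
\end{defn}

\begin{lem}\label{lem:loops}
\begin{enumerate}
\item If $H$ is not cyclic, then both partitions into pairs at $v$ which separate $\ell$ from $\overline\ell$ are bonds.
\item If $H$ is cyclic, then every coil is a path with exactly one $c$-vertex and one $d$-vertex.
\item If $H$ is cyclic and $n\geq3$, then every proper coil has at least two edges.
\end{enumerate}
\end{lem}

\begin{proof}
Call $d$ \emph{robust} if some coil has two $d$-vertices, or if some circle coil has one. In that case $d$ is adjacent to both $\ell$ and $\overline\ell$ in the Whitehead graph of every $N_k$. Define the same for $c$.

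Suppose first that $c$ and $d$ are both robust. Then in every $N_k$ the graph $\Wh(v)$ contains the $4$-cycle $c,\ell,d,\overline\ell$. So the conclusion of 1 holds, and all the $N_k$ are irreducible. Since $\Wh(o)$ is a triangle, some coil has both a $c$-vertex and a $d$-vertex. If it were a path, its length in $N_k$ would tend to infinity with $k$. So it is a circle. A model is onto, so $\Delta$ is more than this circle, and $H$ is not cyclic.

Suppose next that one of them, say $d$, is not robust. Let $\sigma$ be the number of feet, $\rho$ the number of proper coils which are paths, and $\tau$ the number of tree pieces. At most $\rho$ feet have $d$ in their star, and by Lemma \ref{lem:pieces} exactly $\tau$ feet lack $d$. Counting also the ends of the paths, we get
\[
\sigma\leq\rho+\tau,\qquad 2\rho\leq\sigma,\qquad 2\tau\leq\sigma.
\]
So equality holds throughout. Every piece and every proper coil accounts for at least one foot, so all of them are paths with feet only at their two ends. Moreover, each foot has exactly one of $c,d$ in its star, and each proper coil has one foot of each kind. Hence $\Delta$ is a circle, $H$ is cyclic, and the conclusion of 2 holds. This proves 1 and 2.

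For 3, define the \emph{exponent} of a coil to be the signed distance from its $c$-vertex to its $d$-vertex. The Whitehead graphs at the two ends of $s$ are triangles, so some coil has exponent $0$ and some coil has an exponent $r$ with $|r|\geq2$. In $N_r$ these exponents become $-r$ and $0$. So the graph $\Wh(v)$ of $N_r$ contains the edge from $c$ to $d$, and a path from $c$ to $d$ through both $\ell$ and $\overline\ell$. Hence $N_r$ is irreducible, and blowing up the bond $\{\ell,\overline\ell\}|\{c,d\}$ gives a cubic irreducible model $M'$ with the same graph $G$.

Contract every coil to a point. This gives a circle immersed in $G'$, and it is the same for $N$ and $N_r$. Starting from a coil in the direction $d$ and going around this circle forever, we read an infinite path in $G'$. By Lemma \ref{lem:pieces}(3) for $M$, all coils whose exponent in $N$ is not $0$ read the same path. By the same statement for $M'$, all coils whose exponent in $N$ is not $r$ read the same path. If some exponent were neither $0$ nor $r$, all coils would therefore read the same path. But $d$ ends at a vertex other than $o$, where $\overline d$ is adjacent to both other directions. So two different paths are read. Hence every exponent is $0$ or $r$.
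\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}

If $H$ is cyclic we may assume that its generator $w$ is not a proper power. Indeed, the models of $\langle w^k\rangle$ are obtained from those of $\langle w\rangle$ by passing to the $k$-fold cover of the circle $\Delta$, and this does not change the Whitehead graphs. There are three cases.

\medskip\noindent
\emph{Case 1. $H$ is not cyclic.} Let $\MM$ consist of the cubic irreducible models without loops. By Lemma \ref{lem:loops}(1), a loop can be removed by collapsing its stem and blowing up another bond, and this creates no new loop. So $\MM$ is non-empty by Lemma \ref{lem:exist}.

We check condition (a) of Proposition \ref{prop:average}. There are at least two bonds at $v$ by Corollary \ref{cor:flip}. Suppose the blow-up of one of them has a loop $\ell$. Then $\{\ell,\overline\ell\}$ is a side of this bond, and the new edge is the stem. By Lemma \ref{lem:loops}(1) the other two partitions are bonds, and their blow-ups have no loops. So (a) holds, and (b) is vacuous.

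An edge of $\Delta$ whose endpoints have degrees two and three would give a three-element star after a collapse. So in a member of $\MM$, adjacent vertices of $\Delta$ have the same degree. As $\Delta$ is connected and is not a circle, all its degrees are three. Hence $\Delta\to G$ is a covering, and (I) holds.

\medskip\noindent
\emph{Case 2. $H$ is cyclic, $n=2$, and some cubic irreducible model has a loop.} Its graph consists of two loops $x,y$ with a common stem, and we regard $x,y$ as a basis of $F$. By Lemma \ref{lem:loops}(2), applied to both loops, each of $x,y$ occurs with only one sign in the cyclic word $w$. We may assume that $w$ is positive. By irreducibility it contains both $xx$ and $yy$. The automorphism $y\mapsto yx^{-1}$ therefore takes it to a cyclically reduced word
\[
x^{\varepsilon_1}y^{p_1}\cdots x^{\varepsilon_k}y^{p_k},\qquad \varepsilon_i=\pm1,\quad p_i\geq0,
\]
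in which both signs occur among the $\varepsilon_i$. Read the indices modulo $k$. Now apply $x\mapsto xy^t$. If $\varepsilon_i\neq\varepsilon_{i+1}$ then $p_i$ is positive and does not change. Otherwise $p_i$ changes by $\pm t$. For every $t$ the resulting cyclic word has subwords $xy^px^{-1}$ and $x^{-1}y^qx$ with $p,q>0$, so its Whitehead graph contains a $4$-cycle. These words thus define irreducible models. Since $H$ is bounded, the signs $\varepsilon_i$ alternate. So (III) holds.

\medskip\noindent
\emph{Case 3. $H$ is cyclic, and either $n\geq3$ or no cubic irreducible model has a loop.} Let $\MM$ consist of all cubic irreducible models. Condition (a) is Corollary \ref{cor:flip}. Condition (b) follows from Lemma \ref{lem:loops}(3), since a proper coil contributes its length to $\mu(\ell)$ and two to $\mu(s)$. Fix $\Delta\to G$ in $\MM$.

We claim that in a walk around the circle $\Delta$, in either sense, the images $e',e$ of two consecutive edges determine the image $e''$ of the next one. If $e$ is a loop, this holds because equality in (b) forces every proper coil to have exactly two edges. Otherwise collapse $e$. The star $\{\overline{e'},e''\}$ is not a side of the partition defined by $e$. By Proposition \ref{prop:average} it is a side of the only other admissible partition, and this determines $e''$.

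Suppose two distinct vertices of $\Delta$ have the same star. By the claim, an automorphism of $\Delta$ which commutes with the map to $G$ takes one to the other. It is not a reflection, since $\Delta\to G$ is an immersion. It is not a rotation, since $w$ is not a proper power. So each pair of directions at each vertex of $G$ is the star of exactly one vertex. The mapping cylinder of $\Delta\to G$ is then a compact surface with boundary $\Delta$. By the classification of surfaces, (II) holds. \qed

\section{The classification}\label{sec:classification}

In this section we prove Theorem \ref{thm:main}. We first show that the three types are stencil-finite. Here $F$ has any rank $n\geq1$, and $H\leq F$ is any finitely generated subgroup.

Let $\varphi\colon F\to F_X$ be non-trivial. Erase from $\Gamma(\varphi(F))$ the vertices of degree two other than the base point, and label the edges of the resulting graph $G$ by distinct letters. Then $G$ has at most $3n-1$ edges, and $\Gamma(\varphi(F))=\FF_\chi(G)$ for a substitution $\chi$ which maps $\pi_1(G)$ isomorphically onto $\varphi(F)$. Define $\widehat\varphi\colon F\to\pi_1(G)$ by $\chi\circ\widehat\varphi=\varphi$. The graph $\Gamma(\widehat\varphi(H))$ immerses in $G$, so its image under $\FF_\chi$ is folded. Hence
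\begin{equation}\label{eq:generic}
\Gamma(\varphi(H))=\FF_\chi\bigl(\Gamma(\widehat\varphi(H))\bigr)\leq\Gamma(\widehat\varphi(H)).
\end{equation}

\begin{lem}\label{lem:criterion}
Suppose there is a number $C$ with the following property. Whenever $\varphi(H)\neq1$, there is a homomorphism $\varphi_0$ such that $\Gamma^\circ(\varphi(H))\leq\Gamma^\circ(\varphi_0(H))$ and no letter labels more than $C$ edges of $\Gamma^\circ(\varphi_0(H))$. Then $H$ is stencil-finite.
\end{lem}

\begin{proof}
The graph $\Gamma(\varphi(H))$ is obtained from $\Gamma^\circ(\varphi(H))$ by attaching a path, possibly empty, at some vertex $p$. If $p$ is interior to the path which replaces an edge labeled $x$, substitute a product of two new letters for $x$ throughout $\Gamma^\circ(\varphi_0(H))$, so that $p$ comes from a vertex. If the attached path is not empty, attach at this vertex an edge labeled by a new letter. The result is a pointed graph $\Gamma(\varphi_1(H))\geq\Gamma(\varphi(H))$, where $\varphi_1$ is $\varphi_0$ followed by an injective substitution and a conjugation. No letter labels more than $C$ of its edges. By \eqref{eq:generic} the same is true of $\Gamma(\widehat\varphi_1(H))$, which therefore has at most $(3n-1)C$ edges and lies above $\Gamma(\varphi(H))$. There are finitely many such graphs up to renaming letters.
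\end{proof}

\begin{prop}\label{prop:sufficient}
If (I), (II) or (III) holds with $R=F$, then $H$ is stencil-finite.
\end{prop}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion}. Let $\varphi(H)\neq1$.

\smallskip\noindent
(I) Take $\varphi_0=\widehat\varphi$. The index of $\widehat\varphi(H)$ in $\pi_1(G)$ is at most $[F:H]$, so $C=[F:H]$ will do.

\smallskip\noindent
(II) This is the theorem of Wicks and Edmunds, and we recall the argument (see \cite{Edm79,CE94}). Let $H=\langle w^k\rangle$ with $w$ a surface word. Consider the factorizations $\varphi=\psi\circ\varphi_0$ through $F_X$ such that each letter of the cyclic reduction $q$ of $\varphi_0(w)$ occurs in $q$ exactly twice. One is obtained by sending the basis of $F$ to distinct letters. Choose one which minimizes first $\sum\len\psi(x)$, summed over the letters of $q$, and then $\len q$.

If $\psi$ killed a letter of $q$ we could delete that letter, so it kills none. Suppose $xy$ is a cyclic subword of $q$, where $\psi(x)$ ends in a letter $g$ and $\psi(y)$ begins with $g^{-1}$. Take a new letter $z$ and substitute $x\mapsto xz$, $y\mapsto z^{-1}y$, or $x\mapsto z^{-1}xz$ if $x=y$. Send $z$ to $g$, and remove these two letters $g^{\pm1}$ from the images of $x$ and $y$. Two of the four occurrences of $z$ cancel, and each further cancellation removes both occurrences of a letter. We get a factorization with a smaller sum, a contradiction. So substituting $\psi$ in the cyclic word $q$ causes no cancellation, and $C=2|k|$ will do.

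\smallskip\noindent
(III) Let $H$ be generated by a product $w$ of $k$ factors, each equal to $b$ or $aba^{-1}$. Put $\beta=\varphi(b)$ and $\beta'=\varphi(aba^{-1})$. Their oriented axes $L$ and $L'$ in the Cayley tree of $F_X$ carry the same periodic word. By conjugating $\varphi$ we may place the base point at any vertex of the tree.

If $L$ and $L'$ have no common edge, place it at the vertex of $L$ closest to $L'$. If they have a common edge with the same orientation, place it at the start of this edge. In both cases
\[
\beta=pq,\qquad \beta'=t\,qp\,t^{-1},
\]
where $pq$ is cyclically reduced, and $q$ and $t$ may be empty. In the first case $t$ labels the segment from $L$ to $L'$. In the second case $t$ is empty, and $pq$ and $qp$ begin with the same letter. In either case a positive cyclic product of $\beta$ and $\beta'$ is reduced once the subwords $t^{-1}t$ are removed.

It remains to treat axes which overlap with opposite orientations. In a reduced word, an occurrence of a non-empty word cannot overlap or touch an occurrence of its inverse. So $L\cap L'$ is a finite segment. Let $s$ be its label along $L$, and place the base point at its start. Then
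\[
\beta=sps^{-1}q,\qquad \beta'=q\,sps^{-1}
\]
are cyclically reduced as written, with $p$ and $q$ non-empty. The axes separate at the two ends of $s$, which means that $pp$ and $qq$ are reduced. So a positive cyclic product of $\beta$ and $\beta'$ is reduced once the subwords $s^{-1}s$ are removed.

Now regard the non-empty words among $p,q,s,t$ as distinct letters. Define $\varphi_0$ by $b\mapsto pq$, $a\mapsto tq$ in the first two cases, and by $b\mapsto sps^{-1}q$, $a\mapsto q$ in the third. We have shown that $\Gamma^\circ(\varphi(H))\leq\Gamma^\circ(\varphi_0(H))$, and $C=2k$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:retract} we may assume that $R=F$, so that $H$ lies in no proper retract. If $F$ is cyclic then (I) holds. If $F$ is not cyclic and $H$ is stencil-finite, then $H$ is bounded by Proposition \ref{prop:rigid}, and Theorem \ref{thm:bounded} gives (I), (II) or (III). The converse is Proposition \ref{prop:sufficient}.

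For the last assertion let $H=\langle w\rangle$ with $w\neq1$. Suppose $H$ is of one of the three types, and orient the circle in each $\Gamma(\varphi(H))$ by $\varphi(w)$. All the relations $\leq$ constructed in this section respect these orientations. So every value of $w$ is a cancellation-free image of one of finitely many values. Conversely, suppose that $w$ has finitely many Wicks forms and that $F$ is not cyclic. An irreducible model $\Delta\to G$ spells a cyclically reduced value of $w$, which is a cancellation-free image of one of the forms $u$. Then $\Delta\leq\Gamma(\langle u\rangle)$. So $H$ is bounded by Proposition \ref{prop:rigid}, and is again of one of the three types.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary \ref{cor:decide}]
Let $H\neq1$. Free factors are retracts, so a retract of least rank containing $H$ is algebraic over $H$. List the algebraic extensions of $H$ (Fact \ref{fact:alg}). Whether a finitely generated $K\leq F$ is a retract is expressed by a system of equations over the free group $K$, so it can be decided by Makanin's algorithm \cite{Mak82} (an observation of Turner; see \cite{MVW07}). Thus we can find $R$, and write $H$ in a basis of $R$.

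Condition (I) is read from the core graph of $H$. For (II) and (III) the subgroup must be cyclic, say $H=\langle w\rangle$. Whitehead's algorithm \cite{Whi36b} decides whether the root of $w^{\pm1}$ is an automorphic image of a surface word. In (III), the number $k$ of factors is the greatest common divisor of the exponent sums of $w$. So it is enough to compare $w^{\pm1}$ with $2^k$ words by Whitehead's algorithm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:systems}]
A finite union of sets with finitely many Wicks forms has finitely many Wicks forms. Conversely, let $V_0$ be a finite set of forms for $V$, and write $V(u)$ for the set of values of $u$. Then $V$ is the union of the sets $V(w)$, $w\in V_0$, which are maximal under inclusion. Fix such a $w$, and let $R$ be a retract of least rank containing it, in the free group on its letters. If $R$ is cyclic then (I) holds.

Otherwise, an irreducible model of $\langle w\rangle\leq R$ spells $\varphi(w)\in V$, where $\varphi$ maps $R$ isomorphically onto a free factor. This word is a cancellation-free image of some $u\in V_0$. As $w$ is a value of $\varphi(w)$, we have $V(w)\subseteq V(u)$. By maximality $u$ is a value of $w$. So Proposition \ref{prop:rigid} bounds the multiplicities by $\len u$, and Theorem \ref{thm:bounded} applies.
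\end{proof}

\begin{example}\label{ex:BS}
The substitution $x\mapsto g$, $y\mapsto g^{-1}$ takes $x^3y^2$ to $g$. So this word generates a retract, and it is stencil-finite.

For $l,m\neq0$, the word $w=b^lab^ma^{-1}$ is stencil-finite if and only if
\[
lm>0,\qquad\text{or}\qquad |l+m|=1,\qquad\text{or}\qquad l=-m=\pm1.
\]
These cases are of types (III), (I) and (II) respectively. For the converse, suppose $w$ is stencil-finite and $|l+m|\neq1$. As $w$ is not a proper power, it lies in no cyclic retract, so $R=F_{\{a,b\}}$. The word $x_1^2x_2^2$ is an automorphic image of $baba^{-1}$. Hence $w^{\pm1}$ is the commutator of a basis or is of type (III). In the first case $l+m=0$, and the image of $w$ in the free nilpotent group of class two shows that $l=\pm1$. In the second case the Alexander polynomial of $\langle a,b\mid w\rangle$ is $p+qt$ with $p,q\geq0$, up to units and $t\mapsto t^{-1}$. It is also $l+mt$, so $lm>0$.
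\end{example}

\begin{rem}\label{rem:nondeg}
Fix a basis $Y$ of $F$, and suppose that, as in \cite{Kol19}, only homomorphisms which kill no member of $Y$ are allowed. Then the classification still holds when $R$ is a free factor or is cyclic.

Let $R$ be a free factor. The proof of necessity starts from injective maps $R\to F_X$, and these extend injectively to $F$. For sufficiency, extend each $\varphi_0$ of Proposition \ref{prop:sufficient} by sending a basis of a complement of $R$ to new letters. The constructions in Lemma \ref{lem:criterion} do not change kernels, so we need only that this extension is allowed when $\varphi$ is. This is so if $\ker\varphi_0\leq\ker\varphi$. That inclusion holds in (I) and (II). It also holds in (III) when $\varphi(a)$ and $\varphi(b)$ do not commute, since $\varphi_0$ is then injective. When they commute, use instead $b\mapsto x$, $a\mapsto x^j$. Passing to the abelianization shows that this is allowed for all but finitely many $j$.

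If $R$ is cyclic there is only sufficiency to prove. Take for $\varphi_0$ a map $F\to\langle x\rangle$ which sends a generator of $R$ to $x$. These maps form a lattice in an affine hyperplane missing the origin, so one of them kills no member of $Y$.
\end{rem}

\begin{rem}
No further words appear if one asks for forms only in a target of rank two. Suppose every value of $w$ in $F_{\{a,b\}}$ is a cancellation-free image of a value in $F_X$ of length at most $k$. Define $\eta\colon F_X\to F_{\{a,b\}}$ by
\[
\eta(x)=\prod\nolimits_{j=0}^{k+1}b\,a^{e(x,j)}\,b,
\]
with distinct positive exponents $e(x,j)$. Let $u\in F_X$ be a value of $w$. The blocks with $1\leq j\leq k$ survive the reduction of $\eta(u)$, and they and their inverses occur only in their own places. Write $\eta(u)$ as a cancellation-free image of a value $u'$ with $\len u'\leq k$. There are fewer than $k$ cuts, so for some such $j$ no block of index $j$ is cut. Reading only these blocks, and deleting the letters of $u'$ whose images contain none, exhibits $u$ as a cancellation-free image of a value of length at most $k$.
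\end{rem}

The other two questions of \cite[\S6]{Kol19}, which concern surjectivity, are not addressed here. We close with some further questions.
\begin{enumerate}
\item For a word outside the list, how fast does the number of maximal forms of length at most $k$ grow?
\item Is there a word outside the list whose values are described by finitely many cancellation-free forms with variable integer exponents?
\item What is the analogue of Theorem \ref{thm:bounded} for disconnected $\Delta$, that is, for finite families of conjugacy classes of subgroups?
\end{enumerate}

\end{document}
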